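\documentclass[aps,prd,onecolumn,nofootinbib,11pt]{revtex4-2}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\e}{\varepsilon}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\renewcommand{\O}{{\cal O}}
\newcommand{\A}{{\cal A}}
\newcommand{\C}{{\cal C}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\scri}{\mathscr{I}^+}

\begin{document}

\title{Two-timescale evolution of quasicircular inspirals beyond second order:\\ far-zone boundary conditions through seventh order in the mass ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Self-force waveform models rest on a two-timescale expansion of the Einstein equations, which reduces an inspiral to frequency-domain field equations and a few ordinary differential equations. The expansion fails far from the binary, and the boundary conditions supplied by that region have been worked out only through second order in the mass ratio. We derive them through seventh order for quasicircular inspirals into a Schwarzschild black hole. Starting from an exact nonlinear equation for the Weyl scalar $\psi_0$, we show that its $n$th-order coefficient is $\O(r^{n-7})$, up to logarithms, for $n\geq2$. Through sixth order it is therefore enough to require outgoing waves and decaying curvature. If the field near each body is determined locally, the inspiral is then independent of its past through sixth post-adiabatic order, despite the accumulation of gravitational memory. At seventh order a history-dependent tidal field appears, which we give in closed form. We also show that the complete waveform can be read off from the two-timescale field through third order, and we obtain its nonoscillatory modes explicitly. The boundary conditions and the second-order waveform formula extend to a spinning primary.
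\end{abstract}
\maketitle

\section{Introduction and summary}

Gravitational self-force theory was developed to model extreme-mass-ratio inspirals for LISA~\cite{BarackPound}. It treats a compact object of mass $\mu$ as a perturbation of a black hole of mass $M$, with $\e$ counting powers of $\mu/M$. Second-order waveforms have turned out to be accurate even at mass ratios near $1{:}10$~\cite{Wardell}, where still higher orders can matter~\cite{Leather}. This raises the question of how far the framework behind those waveforms can be carried.

\subsection{Two-timescale models: structure and status}

Building on Ref.~\cite{HF}, Miller and Pound~\cite{MP} formulated that framework for quasicircular orbits in Schwarzschild spacetime. The binary is described by its orbital phase $\phi_p$ and by slow variables $J^a=(\Omega,\delta M/\e,\delta S/\e)$, which are the orbital frequency and the corrections to the primary's mass and spin. The metric and the evolution equations take the form
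\begin{align}
{\sf g}_{\alpha\beta}&=g_{\alpha\beta}+\sum_{n\geq1}\e^n h^{(n)}_{\alpha\beta}(J^a,r,\theta,\phi-\phi_p),\label{metric}\\
\frac{d\phi_p}{ds}&=\Omega,\qquad \frac{dJ^a}{ds}=\e\sum_{k\geq0}\e^kF^a_k(J^b),\label{ODE}
\end{align}
where $s$ is a hyperboloidal time. The $k$th post-adiabatic ($k$PA) order consists of $F^\Omega_k$ and $F^{M,S}_{k-1}$, and it contributes $\O(\e^{k-1})$ to the phase. Reference~\cite{MP} established this structure at 1PA order. It has since been implemented~\cite{Wardell,Mathews} and extended to generic orbits~\cite{PoundWardell,Lewis}.

The scheme is efficient because $h^{(n)}_{\alpha\beta}$ and $F^a_k$ can be computed at each value of $J^a$ without knowing how the binary arrived there. We call such quantities \emph{local}, and we call others \emph{hereditary}. These words refer to slow time. The ordinary tails of the oscillatory waves are contained in the frequency-domain solution and count as local.

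\subsection{The far zone and hereditary effects}

The expansion~\eqref{metric} fails in the far zone $r\sim M/\e$, which contains radiation emitted when $J^a$ was appreciably different. Its boundary conditions must come from matching to that zone. In a scalar model, Pound~\cite{Pound15} found that the matching introduces integrals over the entire past at second order. Cunningham \emph{et al.}~\cite{Cunningham} performed the gravitational matching at second order and found such integrals in the Lorenz-gauge field, associated with memory.

The closest work to ours is that of Spiers, Pound, and Moxon~\cite{SPM}. They showed that a Bondi--Sachs gauge avoids the second-order infrared problem, with memory entering as a slowly evolving supertranslation. Leather \emph{et al.}~\cite{Leather} implemented this idea for the second-order Teukolsky equation. These calculations concern second order. They leave open at what order the far zone must be solved explicitly, and at what order the binary responds to its own past.

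Post-Newtonian theory supplies one candidate for such a response, the tail field of Blanchet and Damour~\cite{BD88}. Applied to the slowly varying part of the quadrupole moment, it is of order $\e^7$. But a single multipole interaction cannot settle the question. In the far zone the memory is larger than the field of that quadrupole by $\e^{-2}$, and it couples to the mass, to the waves, and to itself. All of these interactions have to be controlled.

\subsection{Overview of this paper and summary of results}

We control them by working with exact equations in null coordinates. Section~\ref{sec:eqs} states our assumptions, which are the usual ones of matched asymptotic expansions, and derives a nonlinear equation for $\psi_0$. The terms in it that could have been dangerous combine into the angular divergence that underlies the Newman--Penrose conservation law~\cite{NP68}. Section~\ref{sec:far} solves this equation in the far zone.

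Section~\ref{sec:BC} obtains the boundary conditions. With $\psi_0=\sum\e^n\psi_0^{(n)}$, they are
\beq
\psi_0^{(n)}=\O(r^{n-7})\qquad(n\geq2),\label{BC}
\eeq
together with outgoing behavior of the oscillatory modes. The curvature therefore decays at every order $n\leq6$. At seventh order, as $r\to\infty$,
\beq
\e^7\psi_0^{(7)}=-\frac{8M}{15}\sin^2\!\theta\int_0^\infty\!\A_7(u-\tau)\left(\ln\frac{\tau}{2r}+\frac15\right)d\tau+o(1).\label{BC7}
\eeq
Here $\A_j:=d^j\A/du^j$, and
\beq
\A=\frac32\,\mu r_0^2\,\frac{(1-x)(1-2x+2x^2)}{\sqrt{1-3x}},\qquad x:=\frac{M}{r_0}=(M\Omega)^{2/3}.\label{A}
\eeq
Equation~\eqref{BC7} is the Blanchet--Damour field of the orbit's averaged quadrupole. What is new is that no other interaction produces a nondecaying curvature at this or any lower order, however strong the field at the orbit.

Section~\ref{sec:closure} adds the assumption that the field near each body is determined locally. It then shows that Eq.~\eqref{metric} holds through $\e^6$, that Eq.~\eqref{ODE} holds through 6PA order, and that the metric is hereditary at order $\e^7$.

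The complete waveform can be extracted from the two-timescale field through order $\e^3$. Section~\ref{sec:memory} finds its $m=0$ modes. Through second order they are
\beq
h_{L0}=\sqrt{\frac{(L-2)!}{(L+2)!}}\left[\int^{u-\tau_L}\!\!du'\oint|\dot h|^2Y_{L0}-Q_L\right]+\O(\e^3),\qquad
\tau_L=12M\frac{(L-2)!}{(L+2)!},\label{hL0}
\eeq
with $Q_L$ the quadratic function~\eqref{QL} of the first-order amplitudes. Reference~\cite{Cunningham} evaluated the flux integral through second order, apart from a possible ``memory distortion''. We find that the distortion does not contribute to the integral, while the delay $\tau_L$ and the term $Q_L$ are needed to complete the mode. Section~\ref{sec:Kerr} treats a spinning primary.

We set $G=c=1$ and use signature $(-,+,+,+)$. Newman--Penrose scalars are those of $-{\sf g}_{\alpha\beta}$, so $\psi_2=-M/r^3$ in Schwarzschild spacetime. A dot denotes $\partial_u$, $\oint$ an integral over the unit sphere, and $\av{\cdot}$ the average over $\phi$. Powers of $\ln\e$ are absorbed into coefficients, and $\O(r^k)$ allows powers of $\ln r$.

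\section{Field equations outside the binary}\label{sec:eqs}

\subsection{Null coordinates and asymptotic data}

Outside the orbit we use Newman--Unti coordinates $(u,r,\theta^A)$~\cite{NU}, in which ${\sf g}_{rr}={\sf g}_{rA}=0$ and ${\sf g}_{ur}=-1$. They are tied to a Bondi frame at future null infinity $\scri$. With $y:=1/r$, we write
\beq
\psi_0=y^5\Phi,\qquad\Phi=\Psi_0(u,\theta^A)+\chi(u,r,\theta^A),
\eeq
where $\chi$ vanishes at $y=0$. The other data at $\scri$ are the leading coefficients in $\psi_1\simeq\Psi_1y^4$, in $\psi_2\simeq\Psi_2y^3$, and in the shear $\sigma y^2$ of the outgoing rays. The waveform is $h:=\lim r(h_+-ih_\times)=2\bar\sigma=\sum h_{\ell m}\,{}_{-2}Y_{\ell m}$.

On spin weight $w$ we define $\eth=-2^{-1/2}(\partial_\theta+i\csc\theta\,\partial_\phi-w\cot\theta)$, so that
\beq
\eth\,{}_wY_{\ell m}=\sqrt{\tfrac12(\ell-w)(\ell+w+1)}\;{}_{w+1}Y_{\ell m},\qquad
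\bar\eth\eth\,{}_2Y_{\ell m}=-\tfrac12(\ell-2)(\ell+3)\,{}_2Y_{\ell m}.
\eeq
The data obey the exact equations~\cite{NU,Boyle}
\begin{align}
\dot\Psi_0&=\eth\Psi_1+3\sigma\Psi_2,\label{B0}\\
\dot\Psi_1&=\eth\Psi_2-2\sigma\eth\dot{\bar\sigma},\label{B1}\\
\dot\Psi_S&=|\dot\sigma|^2,\qquad\Psi_S:=\Psi_2+\eth^2\bar\sigma+\sigma\dot{\bar\sigma},\label{B2}
\end{align}
where $\Psi_S$ is real. For any formal solution with $\chi=\Psi_0^1y+\O(y^2)$, one also has~\cite{NP68}
\beq
\dot\Psi_0^1=-\bar\eth\left(\eth\Psi_0+4\sigma\Psi_1\right).\label{NP}
\eeq

\subsection{Near-zone and far-zone expansions}\label{sec:assumptions}

Let $\tilde u=\e u$ and $\tilde r=\e r$. All fields are reflection symmetric about the orbital plane and depend on $\phi$ and $\phi_p(u)$ only through $\phi-\phi_p$. The average $\av{\cdot}$ is thus also an average over fast time. We make three assumptions.
\begin{enumerate}
\item[(i)] The data $\sigma$, $\Psi_2+M$, $\Psi_1$, and $\Psi_0$ have two-timescale expansions beginning at order $\e$.
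\item[(ii)] The metric has a near-zone expansion at fixed $(\tilde u,\phi_p,r)$, equal to Schwarzschild plus $\O(\e)$. It has a far-zone expansion at fixed $(\tilde u,\phi_p,\tilde r)$, equal to Minkowski plus $\O(\e)$ and valid out to $\scri$. Both can be differentiated, and they match as series in powers and logarithms of $r$.
\item[(iii)] No radiation comes in from past null infinity.
\end{enumerate}
We allow the coefficients any dependence on the past. We assume that these expansions exist, as in Refs.~\cite{MP,Pound15,Cunningham}, and do not derive error bounds for them.

A far-zone term $\e^p\tilde r^j$ matches a near-zone term $\e^{p+j}r^j$. This gives two rules:
\begin{enumerate}
\item[(M1)] If a quantity is $\O(\e^p)$ in the far zone, its $n$th near-zone coefficient is $\O(r^{n-p})$.
\item[(M2)] A perturbation can contain a far-zone term $\e^p\tilde r^{-k}$ only if $p-k\geq1$.
\end{enumerate}

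\subsection{An exact equation for $\psi_0$}

On each outgoing cone, $\chi$ and the data at $\scri$ determine the metric through radial integrations. Appendix~\ref{app:NU} shows that every dimensionless metric perturbation is then a sum of terms multilinear in the following quantities and their complex conjugates. We list each with its far-zone order, writing $\chi=\O(\e^p)$:
\beq
\begin{array}{c|ccccccc}
\text{factor}&My&\dot\sigma&y\sigma&y(\Psi_2+M)&y^2\Psi_1&y^3\Psi_0&y^3\chi\\ \hline
\text{order}&1&1&2&2&3&4&p+3
\end{array}\label{table}
\eeq
The operations that combine these factors are rotationally covariant and do not change the order. The terms without $\chi$ form a power series in $y$, whose coefficients are polynomials in the data and their angular derivatives.

Substituting into the Bianchi identity that evolves $\psi_0$ gives (Appendix~\ref{app:NU})
\beq
\left(2\partial_u\partial_y+y^2\partial_y^2+6y\partial_y+2\bar\eth\eth\right)\Phi
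=2My\left(y^2\partial_y^2+9y\partial_y+15\right)\Phi-8\bar\eth(\sigma\Psi_1)+{\cal N}.\label{master}
\eeq
The linear terms are the Teukolsky equation~\cite{Teukolsky}. The remainder ${\cal N}$ is at least quadratic in the perturbation, and its terms are of two kinds. Those without $\chi$ are $\O(\e^2)$ multiples of $y^k$ with $k\geq1$. The others contain $\chi$ times at least one further factor from Eq.~\eqref{table}. In the far zone, therefore,
\beq
{\cal N}=\O(\e^3)+\O(\e^{p+1}).\label{Norder}
\eeq
The only nonlinear term that survives at $y=0$ has been displayed in Eq.~\eqref{master}. Since $\sigma\Psi_1$ has spin weight 3, that term has no $\ell=2$ part.

\section{Solution in the far zone}\label{sec:far}

\subsection{Retarded solution for the averaged field}

In the far zone, $y$ and slow-time derivatives each count as one power of $\e$. The operator on the left of Eq.~\eqref{master} therefore preserves the order of an averaged field. At each order the ${}_2Y_{\ell0}$ mode satisfies
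\beq
\left[2\partial_u\partial_y+y^2\partial_y^2+6y\partial_y-(\ell-2)(\ell+3)\right]\Phi_\ell=S_\ell,
\eeq
where $S_\ell$ comes from the right-hand side.

As in the construction of the linear conserved quantities in Ref.~\cite{NP68}, we differentiate $k=\ell-2$ times in $y$. The coefficient of $\partial_y^k\Phi_\ell$ becomes $k(k+5)-(\ell-2)(\ell+3)=0$. What remains is a transport equation along ingoing rays,
\beq
(2\partial_u-\partial_r)\left(r^{-2\ell-2}\partial_y^{\ell-1}\Phi_\ell\right)=r^{-2\ell-2}\partial_y^{\ell-2}S_\ell .
\eeq
Let $v=u+2r$. For an incoming wave $\psi_0\simeq b(v)/r$, the transported quantity tends to $(-2\partial_v)^{\ell-1}b$ as $r\to\infty$ at fixed $v$. Assumption (iii) sets this limit to zero, and so
\beq
\partial_y^{\ell-1}\Phi_\ell(u,r)=r^{2\ell+2}\int_r^\infty\left(\partial_y^{\ell-2}S_\ell\right)(u+2r-2r',r')\,\frac{dr'}{r'^{2\ell+2}}.\label{retarded}
\eeq
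In particular, if $\partial_y^{\ell-2}S_\ell=0$, then $\Phi_\ell$ is a polynomial in $y$.

\subsection{Order of the far-zone field}\label{sec:order}

Let $p$ be the lowest order at which $\chi$ is nonzero, and suppose that $p\leq1$. By Eq.~\eqref{Norder} and assumption (i), the right-hand side of Eq.~\eqref{master} is then $\O(\e^{p+1})$.

For the oscillatory part of $\chi$, the term $2\Omega\,\partial_{\phi_p}\partial_y\chi$ is of order $p-1$, and nothing can balance it. That part is thus independent of $y$, and it vanishes because $\chi=0$ at $y=0$.

For the averaged part, $S_\ell=0$ at order $p$, so each mode of $\av\chi$ is a polynomial in $y$ without a constant term. Its terms $\e^p\tilde r^{-k}$ have $p-k\leq0$ and are excluded by (M2).

Both parts vanish, contrary to the definition of $p$. Hence
\beq
\chi=\O(\e^2)\quad\text{in the far zone}.\label{chi}
\eeq
At order $\e$, the average of Eq.~\eqref{master} now reads $\bar\eth\eth\av{\Psi_0}=0$. So $\av{\Psi_0}$ is a pure quadrupole at that order,
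\beq
\av{\Psi_0}=\A(u)\sin^2\!\theta+\O(\e^2).
\eeq
By Eq.~\eqref{chi} and (M1), $\A$ is also the $r^{-5}$ coefficient of the first-order near-zone field. Appendix~\ref{app:quad} computes it, with the result~\eqref{A}.

\subsection{The leading far-zone field}\label{sec:leading}

We next find $\chi$ at order $\e^2$. Its oscillatory part obeys $\Omega\,\partial_{\phi_p}\partial_y\chi=-\bar\eth\eth\Psi_0$ at leading order, so it is proportional to $y$. For the averaged part, Eq.~\eqref{Norder} leaves only the source
\beq
S=30My\A\sin^2\!\theta-8\bar\eth\av{\sigma\Psi_1}.\label{source}
\eeq
For $\ell\geq3$ this is independent of $y$, and the solution is a polynomial. By (M2) it too is proportional to $y$.

For $\ell=2$ only the first term in Eq.~\eqref{source} contributes. We write this mode of $\av\chi$ as $X(u,r)\sin^2\theta$ and put $r'=r+\tau/2$ in Eq.~\eqref{retarded}, obtaining
\beq
\partial_rX=-15Mr^4\int_0^\infty\frac{\A(u-\tau)}{(r+\tau/2)^7}\,d\tau.\label{dX}
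\eeq
We take $\A_j=\O(|u|^{\kappa-j})$ in the remote past, with $\kappa<1$. A binary that has inspiralled from infinite separation has $\kappa=1/2$. Two integrations by parts then give
\beq
\partial_rX=-\frac{5M\A}{r^2}+2M\int_0^\infty\A_2(u-\tau)\left[\frac1r-\frac{r^4}{(r+\tau/2)^5}\right]d\tau.
\eeq
Integrating from $r=\infty$, where $X=0$, we find
\beq
X=\frac{5M\A}{r}-2M\int_0^\infty\A_2(u-\tau)\left[\ln\frac{\tau}{2r}+\frac{25}{12}+\int_0^r\frac{r'^4dr'}{(r'+\tau/2)^5}\right]d\tau.\label{X}
\eeq
This is the only part of $\chi$ at order $\e^2$ that is not proportional to $y$. Neither the memory nor the oscillatory waves enter it. The absence of a wave--wave term is consistent with Ref.~\cite{BCFOS}, which found no quadrupole--quadrupole contribution to the Newman--Penrose constants.

\section{Boundary conditions for the two-timescale expansion}\label{sec:BC}

\subsection{Curvature}

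By Eq.~\eqref{chi}, $\psi_0-y^5\Psi_0$ is $\O(\e^7)$ in the far zone. Rule (M1) then gives Eq.~\eqref{BC}. The large-$r$ expansions contain only powers and logarithms of $r$. They exclude the factor $e^{2im\Omega r}$ carried by an ingoing wave, which is the outgoing condition on the $m\neq0$ modes.

The terms that saturate the bound follow from $X$. Seven integrations by parts in Eq.~\eqref{dX} give
\beq
\frac{\partial_rX}{M}=-\frac{5\A}{r^2}+\frac{2\A_1}{r}-\A_2+\frac23\A_3r-\frac23\A_4r^2+\frac43\A_5r^3
-\frac83r^4\!\int_0^\infty\!\A_7(u-\tau)\ln\!\left(1+\frac{\tau}{2r}\right)d\tau.
\eeq
We integrate this at small $\tilde r$, taking the constant from Eq.~\eqref{X}:
\begin{align}
\frac XM={}&\frac{5\A}{r}-2\int_0^\infty\A_2(u-\tau)\left(\ln\frac{\tau}{2r}+\frac{25}{12}\right)d\tau-\A_2r+\frac13\A_3r^2-\frac29\A_4r^3+\frac13\A_5r^4\nonumber\\
&-\frac{8}{15}r^5\int_0^\infty\A_7(u-\tau)\left(\ln\frac{\tau}{2r}+\frac15\right)d\tau+\O(\e^8).\label{Xnear}
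\end{align}
The seven terms are of near-zone order $\e,\e^2,\ldots,\e^7$. The last gives Eq.~\eqref{BC7}, because terms in $\chi$ of far-zone order $\e^3$ contribute only $\O(1/r)$ to $\psi_0^{(7)}$.

As a check, a static mass quadrupole $M_{ij}$ has $\psi_0=-6M_{ij}m^im^j/r^5$, and a static tidal field ${\cal E}_{ij}$ has $\psi_0=2{\cal E}_{ij}m^im^j$. The logarithmic term in Eq.~\eqref{BC7} is therefore
\beq
{\cal E}_{ij}=\frac{8M}{5}\int_0^\infty\partial_u^7M_{ij}(u-\tau)\ln\frac{\tau}{2r}\,d\tau,
\eeq
with the coefficient found in Ref.~\cite{BD88}.

Equation~\eqref{Xnear} also shows that the two-timescale coefficients are not smooth at $\scri$, even in a Bondi frame. The $\ell=2$, $m=0$ mode of $\psi_0^{(2)}$ contains $r^{-5}\ln r$, and that of $\psi_0^{(3)}$ contains $r^{-4}$. Both terms have local coefficients.

\subsection{Asymptotic frame and waveform extraction}

Let $H$ be any of the dimensionless perturbations $\delta{\sf g}_{uu}$, $\delta{\sf g}_{uA}/r$, and $\delta{\sf g}_{AB}/r^2$. We split it as $H=H_0+H_\chi$, where $H_0$ collects the terms without $\chi$. This is the usual asymptotic series in $1/r$, and it has no constant term. By Eqs.~\eqref{table} and \eqref{chi}, $H_\chi=\O(\e^5)$ in the far zone. Therefore
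\beq
H^{(n)}=H_0^{(n)}+\O(r^{n-5}).\label{H}
\eeq
It follows that the Bondi shear $C_{AB}$, which is equivalent to $h$, is given by
\beq
C^{(n)}_{AB}=\lim_{r\to\infty}h^{(n)}_{AB}/r\qquad(n\leq3).\label{extract}
\eeq
The oscillatory part of $H_\chi$ at order $\e^5$ is proportional to $y^4$, by Sec.~\ref{sec:leading}. For $m\neq0$, Eq.~\eqref{extract} thus holds at $n=4$ as well.

We need a stronger estimate for the axisymmetric $\ell\leq1$ part of $H_\chi$. A term linear in $\chi$ whose other factors are all $My$ has $\ell\geq2$. By Eq.~\eqref{table}, every other term is $\O(\e^7)$, unless it is the product of $y^3\chi$ with a single $\dot\sigma$. But $\av{\dot\sigma}=\O(\e^2)$. At order $\e^6$ the average of that product involves only the oscillatory part of $\chi$, so it is proportional to $y^4$.

The axisymmetric $\ell\leq1$ part of $H^{(n)}$ is therefore $\O(1/r)+\O(r^{n-7})$. Combining this with Eq.~\eqref{H}, we have, as $r\to\infty$,
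\begin{align}
r^{-2}h^{(n)}_{AB}&\to0, & r^{-2}h^{(n)}_{uA}&\to0 &&(n\leq4),\label{frame4}\\
r^{-2}\oint\Omega^{AB}h^{(n)}_{AB}&\to0, & r^{-2}\oint h^{(n)}_{u\phi}&\to0 &&(n=5,6),\label{frame6}
\end{align}
where $\Omega_{AB}$ is the metric of the unit sphere.

\section{Structure of the solution: locality of the inspiral}\label{sec:closure}

\subsection{Uniqueness of the asymptotic frame}\label{sec:frame}

A prediction for the phase requires the relation between near-zone time and $u$. We first show that Eqs.~\eqref{frame4} and \eqref{frame6} determine it.

Consider two Newman--Unti systems for the same near-zone geometry, both satisfying these conditions. We are free to apply a constant supertranslation and rotation to either. At the lowest order at which they still differ, the transformation between them is generated by
\beq
\xi=T\partial_u+\left(Y^A-r^{-1}D^AT\right)\partial_A+(R-r\dot T)\partial_r .
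\eeq
Here $T$, $Y^A$, and $R$ are independent of $r$, and $D_A$ is the derivative on the unit sphere. The function $R$ is fixed by the choice of origin of $r$. The metric changes by
\beq
r^{-2}\delta{\sf g}_{AB}=2D_{(A}Y_{B)}-2\dot T\,\Omega_{AB}+\O(1/r),\qquad r^{-2}\delta{\sf g}_{uA}=\dot Y_A+\O(1/r).\label{dg}
\eeq

Through fourth order, Eq.~\eqref{frame4} makes both limits vanish. Then $Y^A$ is a time-independent conformal Killing vector. Our symmetries allow only a rotation about the orbital axis, and hence $\dot T=0$. Slow variations are thus possible only in a generator of order $\e^4$.

At fifth and sixth order, the corrections to Eq.~\eqref{dg} are products of this generator with the first- and second-order perturbations, and they vanish at large $r$. Equation~\eqref{frame6} then gives $\oint\dot T=0$ and $\oint\dot Y_\phi=0$ through order $\e^6$. Over a radiation-reaction time, and up to the constant transformations,
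\beq
T,\,Y^A=\O(\e^4),\qquad\oint T=\O(\e^6),\qquad\oint Y_\phi=\O(\e^6).\label{frameerror}
\eeq
If the geometry is specified only through order $n<4$, the same argument fixes the frame up to a generator of order $\e^n$.

\subsection{Evolution through sixth post-adiabatic order}

So far we have used nothing about the bodies except the value of $\A$. We now add one assumption.
\begin{enumerate}
\item[(iv)] The coefficients $h^{(n)}_{\alpha\beta}$ are regular on the primary's future horizon. Near the secondary they consist of a puncture and a regular field. The puncture and the equation of motion are determined locally by the regular field and finitely many parameters of the body, which obey local equations and are included in $J^a$.
\end{enumerate}
Reference~\cite{Pound12} gives this form of the field at all orders in terms of the body's multipole moments. We do not need the explicit equation of motion. We take $r_0>6M$ and define $\delta M$ and $\delta S$ by quasilocal integrals over a fixed sphere inside the orbit.

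We also use the standard classification of linearized vacuum perturbations of Schwarzschild spacetime that are regular on the future horizon~\cite{MartelPoisson,HHV,BinningtonPoisson}. An outgoing solution of nonzero real frequency is pure gauge. A stationary axisymmetric solution is a sum of a pure-gauge term, mass and spin perturbations, and tidal perturbations with $\ell\geq2$. A nonzero tidal perturbation has $\psi_0\propto r^{\ell-2}$ at large $r$.

We expand at fixed $J^a$, as in Appendix~A of Ref.~\cite{MP}, but allow each coefficient an additional dependence on the past. We remove that dependence by induction on $n$. Suppose that, in a suitable gauge, the following are functions of $J^a$ alone: the metric and the orbital radius through order $\e^{n-1}$, $F^\Omega_k$ for $k\leq n-2$, and $F^{M,S}_k$ for $k\leq n-3$. For $n=1$ this is just the geodesic relation between $r_0$ and $\Omega$.

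Take two solutions with different pasts, at instants when they have the same $J^a$. Their $n$th-order sources and punctures agree, except possibly for the terms containing $F^{M,S}_{n-2}$. Those two functions are fixed by the $\ell=0$ $t$-$r$ component and the $\ell=1$ $r$-$\phi$ component of the averaged Einstein equation, in which a stationary $h^{(n)}_{\alpha\beta}$ does not appear. (Section~VII of Ref.~\cite{MP} treats $n=2$.) So they agree as well.

The difference $\Delta h^{(n)}_{\alpha\beta}$ is therefore a smooth solution of the linearized vacuum equations at frozen $J^a$. It is regular on the horizon and outgoing, and it carries no mass or spin. By Sec.~\ref{sec:frame}, the two Newman--Unti frames can be aligned up to a generator of order $\e^{\min(n-1,4)}$. For $n\leq6$, this generator affects $\psi_0^{(n)}$ only by acting on fields of order $\e^2$ or lower, whose curvature decays. Equation~\eqref{BC} then implies that the gauge-invariant $\psi_0$ of $\Delta h^{(n)}_{\alpha\beta}$ decays. There is no tidal part, and $\Delta h^{(n)}_{\alpha\beta}$ is pure gauge.

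Its generator may contain terms proportional to $t\partial_t$ and $t\partial_\phi$. In two-timescale form these are slow redefinitions of $s$ and $\phi$. They change $\Omega$ at relative order $\e^n$ and affect only later steps. We can therefore choose a representative $h^{(n)}_{\alpha\beta}$ that depends on $J^a$ alone. The $n$th-order equation of motion then gives the next correction to the radius and $F^\Omega_{n-1}$, which completes the step.

At $n=7$ the same reasoning determines $F^{M,S}_5$ and shows that $\Delta h^{(7)}_{\alpha\beta}$ is stationary and axisymmetric up to gauge. On a circular equatorial orbit such a perturbation exerts the force $\frac12g^{\alpha\beta}u^\mu u^\nu\partial_\beta\Delta h^{(7)}_{\mu\nu}$, which has no $t$ or $\phi$ component. It cannot alter $F^\Omega_6$, which is consequently local too.

This establishes Eq.~\eqref{metric} through $\e^6$ and Eq.~\eqref{ODE} through 6PA order. Two binaries that start with the same $J^a$ and $\phi_p$ differ in phase by $\O(\e^6)$ after a radiation-reaction time. By Eq.~\eqref{frameerror}, this remains true when the phase is referred to the sky-averaged Bondi time and azimuth. After a constant supertranslation and rotation, their waveforms agree through order $\e^3$, and their $m\neq0$ modes agree through order $\e^4$.

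\subsection{Loss of locality at seventh order}

Suppose the two binaries had different quadrupole moments during some earlier interval, for instance because a nongravitational interaction slowed one of them. Section~\ref{sec:far} still applies, since it does not use the equation of motion. Integrating Eq.~\eqref{BC7} by parts gives
\beq
\e^7\Delta\psi_0^{(7)}\to-384M\sin^2\!\theta\int_0^\infty\frac{\Delta\A(u-\tau)}{\tau^7}\,d\tau .\label{DeltaPsi}
\eeq
This is nonzero whenever $\Delta\A$ is nonzero and of one sign. A change of frame of order $\e^4$ acts only on decaying curvature at this order, so it cannot remove the difference.

The binaries thus sit in different tidal fields, and the seventh-order metric is not a function of $J^a$. Because this field is conservative, it first enters the evolution equations at 7PA order. We do not compute the complete 7PA term, which can also contain a hereditary correction to the relation between $s$ and $u$.

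\section{Application: the nonoscillatory waveform}\label{sec:memory}

By Eq.~\eqref{extract}, the $m=0$ modes of the waveform are contained in the near-zone field through third order. It is easier to find them from Eqs.~\eqref{B0}--\eqref{B2}. These equations are the basis of the displacement, spin, center-of-mass, and higher memory effects~\cite{Nichols17,Nichols18,GrantNichols}. For a general source they involve unknown changes in $\Psi_2$ and $\Psi_1$. The separation of timescales allows us to eliminate both.

\subsection{Exact equation for the averaged shear}

Write $\av\sigma=\eth^2\C$ with $\C=\sum_{L\geq2}\C_LY_{L0}$. Then
\beq
h_{L0}=2\sqrt{D_L}\,\bar\C_L,\qquad D_L:=\tfrac14(L-1)L(L+1)(L+2).
\eeq
We keep only the $L\geq2$ parts of the equations, on which $\eth$ can be inverted. The average of Eq.~\eqref{B0} is
\beq
\av{\Psi_1}=3M\eth\C+\eth^{-1}Z,\qquad Z:=\big\langle\dot\Psi_0-3\sigma(\Psi_2+M)\big\rangle .
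\eeq
Substituting this into Eq.~\eqref{B1} gives
\beq
\av{\Psi_2}=3M\dot\C+2\eth^{-1}\av{\sigma\eth\dot{\bar\sigma}}+\eth^{-2}\dot Z.\label{Psi2}
\eeq
The definition of $\Psi_S$ now becomes the exact equation
\beq
D_L\bar\C_L+3M\dot\C_L=\av{\Psi_S}_L-\tfrac14Q_L-\big(\eth^{-2}\dot Z\big)_L,\qquad
Q:=\big\langle\bar h\dot h\big\rangle+2\eth^{-1}\big\langle\bar h\,\eth\dot h\big\rangle,\label{exact}
\eeq
where a subscript $L$ denotes the coefficient of $Y_{L0}$.

By Eq.~\eqref{B2}, $\av{\Psi_S}_L=\frac14\int^udu'\oint|\dot h|^2Y_{L0}$. The constant of integration selects the supertranslation frame. For real $\C$, the left side of Eq.~\eqref{exact} is the linearized Robinson--Trautman operator, whose modes decay at the rate $D_L/3M=1/\tau_L$~\cite{FosterNewman}.

\subsection{Second order}

Assumption (i) gives $Z=\O(\e^2)$, and so $\dot Z=\O(\e^3)$. The flux integral is $\O(\e)$, while $Q$ and $M\dot\C$ are $\O(\e^2)$. At leading order $\C_L=\av{\Psi_S}_L/D_L$, which is real. Inserting this into $3M\dot\C_L$ gives
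\beq
D_L\bar\C_L=\av{\Psi_S}_L-\tau_L\,\partial_u\av{\Psi_S}_L-\tfrac14Q_L+\O(\e^3),
\eeq
which is Eq.~\eqref{hL0}. The memory lags the flux that generates it by $\tau_L$, equal to $M/2$ for the quadrupole. In terms of the first-order amplitudes,
\beq
Q_L=-i\Omega\sum_{\ell\ell'm}m\,h_{\ell m}\bar h_{\ell'm}\oint{}_{-2}\bar Y_{\ell'm}\left[Y_{L0}\,{}_{-2}Y_{\ell m}+2\sqrt{\frac{(\ell-1)(\ell+2)}{L(L+1)}}\;{}_1\bar Y_{L0}\,{}_{-1}Y_{\ell m}\right].\label{QL}
\eeq

The flux integral requires $\langle|\dot h|^2\rangle$ through order $\e^3$, and hence the second-order oscillatory amplitudes. If these are computed in a gauge without first-order memory, the transformation to our frame is a slow supertranslation~\cite{SPM}. It adds the distortion $-\C\dot h$ to the oscillatory waveform, changing the flux by $-\C\,\partial_u|\dot h|^2$ at leading order. The average of that change is $-\C\,\partial_u\langle|\dot h|^2\rangle=\O(\e^4)$ at every $\theta$. The distortion therefore affects neither the 1PA energy flux nor the integral in Eq.~\eqref{hL0}.

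To check Eq.~\eqref{hL0}, keep only the weak-field modes $h_{2,\pm2}$, of modulus $a=8\sqrt{\pi/5}\,\mu x$. With $z=\cos\theta$,
\beq
\big\langle|\dot h|^2\big\rangle=\frac{5\Omega^2a^2}{8\pi}(1+6z^2+z^4),\qquad
\big\langle\bar h\dot h\big\rangle=\eth^{-1}\big\langle\bar h\,\eth\dot h\big\rangle=-\frac{5i\Omega a^2}{4\pi}(z+z^3).
\eeq
The energy radiated so far is $\mu x/2$, and we obtain at leading order
\beq
h_{20}=\frac27\sqrt{\frac{10\pi}{3}}\,\mu x,\qquad h_{30}=\frac{16i}{5}\sqrt{\frac{6\pi}{35}}\,\frac{\mu^2}{M}x^{7/2}.
\eeq
These are the known post-Newtonian values~\cite{Kidder,Favata}, up to the conventional overall sign of $h$. The second comes entirely from $Q_L$.

\subsection{Third and fourth order}

At third order we need the leading term in $Z$. By Eq.~\eqref{B2}, the oscillatory part of $\Psi_2$ is $-\eth^2\bar\sigma_{\rm osc}+\O(\e^2)$. By Eq.~\eqref{Psi2} and reflection symmetry, its average is $-M_B+\O(\e^2)$, with $M_B$ the Bondi mass. Thus
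\beq
Z=\dot\A\sin^2\!\theta+3(M_B-M)\eth^2\C+3\av{\sigma_{\rm osc}\eth^2\bar\sigma_{\rm osc}}+\O(\e^3).
\eeq
With this input, Eq.~\eqref{exact} gives $h_{L0}$ through order $\e^3$ from the oscillatory modes and first-order quantities. No $m=0$ field equation has to be solved beyond first order.

At fourth order we need $\av{\Psi_0}$ at order $\e^2$. The near-zone $\Phi=\Psi_0+\chi$ is local at that order, so the hereditary part of $\Psi_0$ is minus that of $X\sin^2\theta$ in Eq.~\eqref{Xnear}. Equation~\eqref{exact} then gives the first tail in the averaged waveform,
\beq
\av h_{\rm tail}=-\frac{2M}{3}\sin^2\!\theta\int_0^\infty\A_4(u-\tau)\ln\frac{\tau}{M}\,d\tau=\O(\e^4).
\eeq
This is the usual quadrupole tail~\cite{BD92}. A tail sourced by the memory itself could have appeared at order $\e^2$, but it does not. Sahoo and Sen~\cite{SahooSen} found a related cancellation in late-time tails.

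\section{Extension to a spinning primary}\label{sec:Kerr}

Consider an equatorial quasicircular inspiral into a Kerr black hole, and replace Schwarzschild by Kerr in assumptions (i) and (ii). In a shear-free center-of-mass frame the Kerr field is a power series in $y$~\cite{Bai}. It has $\Psi_2=-M$ and a constant $\Psi_1$ with $\ell=1$. The new background factors in Eq.~\eqref{table} have far-zone order at least 2.

Let $\delta\Phi$ and $\delta\chi=\O(\e^p)$ be the deviations from Kerr. Subtracting the background from Eq.~\eqref{master} gives
\beq
\left(2\partial_u\partial_y+y^2\partial_y^2+6y\partial_y+2\bar\eth\eth\right)\delta\Phi=-8\bar\eth(\sigma\Psi_1)+\e\,y\,S'+\O(\e^3)+\O(\e^{p+1}),
\eeq
where $S'$ is independent of $y$. The first source is now of order $\e$. But it is still independent of $y$ and has no $\ell=2$ part, so it drops out of Eq.~\eqref{retarded}. The argument of Sec.~\ref{sec:order} again gives $\delta\chi=\O(\e^2)$, with a leading oscillatory part proportional to $y$.

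Equations~\eqref{BC} and \eqref{extract} follow as before. So do Eqs.~\eqref{frame4} and \eqref{frame6}, because a product of $y^3\delta\chi$ with a nonspherical background factor is $\O(\e^7)$.

The averaged $\ell=2$ equation at order $\e^2$ again has a source proportional to $y$. Its solution is Eq.~\eqref{X} with $5M\A$ replaced by $K$, where $K\sin^2\theta$ is the $\ell=2$ part of the first-order $r^{-6}$ coefficient in $\av{\psi_0}$. The same replacement gives the $\ell=2$ part of Eq.~\eqref{BC7}.

Finally, Eq.~\eqref{exact} is unchanged and $\dot Z$ is still $\O(\e^3)$, so Eq.~\eqref{hL0} holds for any spin. We have not carried out the Kerr version of the uniqueness argument in Sec.~\ref{sec:closure}.

\section{Conclusion and outlook}

We have extended the far-zone analysis of the two-timescale expansion from second to seventh order in the mass ratio. For quasicircular inspirals, the outcome has three parts:
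\begin{enumerate}
\item The waveform through third order, which includes the 2PA amplitudes, is the large-$r$ limit of the two-timescale field in a Bondi frame. Its $m=0$ modes follow from Eq.~\eqref{exact}.
\item The boundary conditions through sixth order require no far-zone calculation. Given a local description of the two bodies, the inspiral is governed by ordinary differential equations through 6PA order.
\item The seventh-order field is hereditary, with the boundary condition~\eqref{BC7}.
\end{enumerate}

These results hold within the method of matched expansions, and they do not supply the functions $F^a_k$. Computing those beyond 1PA order requires the third- and higher-order field near the secondary. For such calculations, Eq.~\eqref{Xnear} gives the leading nonsmooth terms at $\scri$, which a compactified numerical scheme can subtract. For eccentric and inclined orbits, the average over $\phi$ would become an average over the orbital torus. The main new issue there will be resonances, whose treatment we leave open.

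\appendix

\section{Structure of the Newman--Unti equations}\label{app:NU}

The tetrad is $D=\partial_r$, $\Delta=\partial_u+U\partial_r+V^A\partial_A$, and $\delta=\omega\partial_r+\zeta^A\partial_A$, parallel propagated along the outgoing rays. In this appendix Greek letters denote spin coefficients, and the shear at $\scri$ is written $\sigma^0$. With $\tau=\bar\alpha+\beta$, the radial equations we need are~\cite{NU}
\begin{align}
D\rho&=\rho^2+\sigma\bar\sigma, & D\sigma&=2\rho\sigma+\psi_0,\nonumber\\
D\zeta^A&=\rho\zeta^A+\sigma\bar\zeta^A, & D\psi_1&=\bar\delta\psi_0+4\rho\psi_1-4\alpha\psi_0,\nonumber\\
D\alpha&=\rho\alpha+\bar\sigma\beta, & D\beta&=\rho\beta+\sigma\alpha+\psi_1,\nonumber\\
D\omega&=\rho\omega+\sigma\bar\omega-\tau, & DV^A&=\tau\bar\zeta^A+\bar\tau\zeta^A,\label{radial}\\
D\psi_2&=\bar\delta\psi_1+3\rho\psi_2-2\alpha\psi_1-\lambda\psi_0, & D\gamma&=\tau\alpha+\bar\tau\beta+\psi_2,\nonumber\\
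DU&=\tau\bar\omega+\bar\tau\omega-\gamma-\bar\gamma, & D\lambda&=\rho\lambda+\bar\sigma\mu,\nonumber\\
D\mu&=\rho\mu+\sigma\lambda+\psi_2.&&\nonumber
\end{align}
They contain no $u$ derivative and no length scale.

Subtract from each unknown its flat-space value, and multiply by the power of $r$ that makes it dimensionless. Each equation then has the form $(r\partial_r+k)W=\ldots$ with constant $k$. The right side contains products, together with terms linear in $r^2\psi_0=y^3\Psi_0+y^3\chi$ or in unknowns that occur earlier in the list. We solve by iteration, integrating from $r=\infty$; the integrals converge when $\Phi$ is bounded~\cite{NU}.

In a Bondi frame the only integration constants that differ from their flat values are $\sigma^0$ in $\sigma$, $\bar\eth\sigma^0$ in $\omega$, $\dot{\bar\sigma}^0$ in $\lambda$, and $\Psi_1$ and $\Psi_2$. The iteration therefore produces terms multilinear in the factors~\eqref{table}. It uses only products, angular derivatives, $r\partial_r$, and integrals $\int_r^\infty(r'/r)^k\,dr'/r'$. These operations are invariant under $r\to\e r$, so they preserve far-zone order. The terms without $\chi$ are the power series of Ref.~\cite{NU}. The metric is an algebraic function of $U$, $V^A$, $\omega$, and $\zeta^A$, and it inherits this structure.

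The evolution equation is
\beq
\Delta\psi_0=\delta\psi_1+(4\gamma-\mu)\psi_0-2(2\tau+\beta)\psi_1+3\sigma\psi_2.\label{evol}
\eeq
We multiply by $r^5$ and apply $2\partial_y$. The $u$ derivative gives $2\partial_u\partial_y\Phi$. Every other term is $y^{-3}$ times a multilinear term of the kind just described.

In Schwarzschild spacetime $U=-f/2$, $\gamma=M/2r^2$, and $\mu=-f/2r$, with $f=1-2M/r$. The linearization of $r^5$ times Eq.~\eqref{evol} is
\beq
\partial_u\Phi-\frac f2\partial_r\Phi+\left(\frac2r-\frac{6M}{r^2}\right)\Phi-\eth(r^4\psi_1)+3Mr^2\sigma=0.
\eeq
At linear order Eq.~\eqref{radial} gives $\partial_r(r^4\psi_1)=\bar\eth\Phi/r^2$ and $\partial_r(r^2\sigma)=\Phi/r^3$. Applying $2\partial_y=-2r^2\partial_r$, and using $\bar\eth\eth=\eth\bar\eth+2$ on spin weight 2, we obtain the linear terms in Eq.~\eqref{master}.

The nonlinear terms without $\chi$ form a series in nonnegative powers of $y$, because $r^5$ times Eq.~\eqref{evol} is regular at $y=0$. To identify the constant term, insert a formal series $\chi=\Psi_0^1y+\ldots$ and set $y=0$. The nonlinear terms containing $\chi$ vanish there, and comparison with Eq.~\eqref{NP} shows that the constant is $-8\bar\eth(\sigma^0\Psi_1)$. This proves Eqs.~\eqref{master} and \eqref{Norder}.

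\section{Quadrupole moment of the orbit}\label{app:quad}

The horizon-regular static quadrupolar perturbation of Schwarzschild spacetime is~\cite{BinningtonPoisson}
\beq
h^{\cal E}_{tt}=-r^2f^2{\cal E},\qquad h^{\cal E}_{rr}=-r^2{\cal E},\qquad h^{\cal E}_{AB}=-r^2(r^2-2M^2)\,{\cal E}\,\Omega_{AB},
\eeq
where ${\cal E}={\cal E}_{ij}n^in^j$ and $n^i$ is the radial unit vector. Let $T^{\alpha\beta}$ be the particle's orbit-averaged stress-energy.

The linearized Einstein operator is self-adjoint, so $\int T^{\alpha\beta}h^{\cal E}_{\alpha\beta}\sqrt{-g}\,d^3x$ is a difference of two surface terms. The inner one vanishes, because inside the orbit the averaged $\ell=2$ field is itself a tidal perturbation up to gauge. The outer one is independent of radius. At infinity it involves only the leading growing and decaying coefficients, and so it takes its flat-space value $-{\cal E}_{ij}M_{ij}$.

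Evaluating the integral on a circular geodesic, with $u^t=(1-3x)^{-1/2}$ and $r_0^2\Omega^2=x$, gives
\beq
{\cal E}_{ij}M_{ij}=q\,{\cal E}_{ij}\av{n_p^in_p^j},\qquad q=\frac{\mu r_0^2}{\sqrt{1-3x}}\left[(1-2x)^2+x(1-2x^2)\right],
\eeq
where $n_p^i$ is the direction of the particle. Hence $M_{ij}m^im^j=-\frac14q\sin^2\theta$. From $\Psi_0=-6M_{ij}m^im^j$ we obtain $\A=3q/2$, which is Eq.~\eqref{A}.

\end{document}
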